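\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\def\lct{{\rm lct}}
\def\ord{{\rm ord}}
\def\Sing{{\rm Sing}\,}
\def\lam{\lambda}
\def\eps{\varepsilon}
\def\pa{\partial}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\tM}{\widetilde M}
\newcommand{\tP}{\widetilde P}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{subs}[section]{}

\title[Hypersurfaces of quasi-ordinary topological type]{Log canonical thresholds of hypersurfaces of quasi-ordinary topological type}
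\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The log canonical threshold and all the jumping numbers are determined for every hypersurface germ that is topologically equivalent to a quasi-ordinary one, possibly reducible or non-reduced. The germ itself need not be quasi-ordinary.
\end{abstract}

\maketitle

\begin{subs}
Let $g:(\bC^{d+1},0)\to(\bC,0)$ be a non-zero analytic germ. For $c>0$, the {\it multiplier ideal} $\cJ(g^c)$ consists of the holomorphic functions $\varphi$ such that $|\varphi|^2|g|^{-2c}$ is locally integrable. The {\it jumping numbers} of $g$ at the origin are the values of $c$ with
$$
\cJ(g^{c-\delta})_0\ne\cJ(g^c)_0\quad\mbox{for all small }\delta>0 .
$$
They are rational, and the first one is the {\it log canonical threshold} $\lct_0(g)$, see \cite{Laz}. One calls $g$ {\it log canonical} when $\lct_0(g)=1$.

Two germs $f$ and $g$ have the same {\it embedded topological type} if a germ of homeomorphism of $(\bC^{d+1},0)$ takes $\{f=0\}$ onto $\{g=0\}$ and preserves the multiplicities of the irreducible components. Budur \cite[\S 1.6]{B-survey} asked whether such germs can have different log canonical thresholds. For isolated singularities, the threshold is constant in $\mu$-constant families \cite{V82}, and it is an invariant of the embedded contact link \cite{McLean}. On the other hand, counterexamples to the topological invariance of the multiplicity have recently been announced \cite{OAI}.

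Budur, Gonz\'alez-P\'erez and Gonz\'alez Villa \cite[Theorem 3.1]{BGG} computed the threshold of an irreducible quasi-ordinary polynomial from its characteristic exponents. By the classification of Lipman and Gau \cite{Lipman,Gau}, this gives $\lct_0(f)=\lct_0(g)$ for topologically equivalent germs which are {\it both} irreducible and quasi-ordinary. Multiplier ideals in the irreducible quasi-ordinary case were later studied by Robredo Buces \cite{RB}, see also \cite{GGGR}.

We show here that it is enough that {\it one} of the two germs be quasi-ordinary, that it may be reducible and non-reduced, and that all the jumping numbers then agree, see Theorem \ref{main}. The theorem also gives a closed formula for the threshold. It applies to germs which are not quasi-ordinary in any coordinates, see Example \ref{exNew}. The main point is that the multiplier ideals of $g$ can only jump along subsets of codimension two. A jump in higher codimension is visible in the cohomology of a cyclic covering of a link complement. We exclude it by a vanishing result in codimension at least four, and by a signature argument in codimension three.
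\end{subs}

\begin{subs}\label{subsQO}
Put $x=(x_1,\dots,x_d)$. We call $f$ {\it quasi-ordinary} (q.o.) if it is the product of a monomial $x^\alpha$, $\alpha\in\bZ^d_{\ge0}$, and a Weierstrass polynomial in $\bC\{x\}[y]$ of degree $n\geq 1$ whose square-free part has as discriminant a monomial times a unit; compare \cite{ACLM}. Its reduced zero locus $Z$ is also called q.o. By the Jung-Abhyankar theorem \cite{Abh},
$$
f=x^\alpha\prod_{k=1}^n(y-\zeta_k)
$$
for some fractional power series $\zeta_k$ in $x$. If $\zeta_k\ne\zeta_l$, then $\zeta_k-\zeta_l$ is a unit times a monomial $x^{\lam(k,l)}$, with $\lam(k,l)\in\bQ^d_{\ge0}\setminus\{0\}$. We write $\lam_i(k,l)$ for the coordinates of this vector, and put $\lam_i(k,l)=\infty$ if $\zeta_k=\zeta_l$. The following facts are standard, see \cite{Lipman,GP}.

\begin{enumerate}
\item[(Q1)] For fixed $k$, the vectors $\lam(k,l)$ are totally ordered coordinatewise. If the roots are not all equal, there is a smallest vector $\lam=(\lam_1,\dots,\lam_d)$ among all the $\lam(k,l)$. After translating $y$ by the mean of the roots and permuting the $x_i$, every root is divisible by $x^\lam$, and $\lam_1=\max_i\lam_i>0$. If the roots are all equal, the translation makes them zero. We call such coordinates {\it adapted}.

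\item[(Q2)] The normalization of the zero locus of an irreducible q.o. Weierstrass polynomial is a germ of simplicial toric variety. Its $d$ boundary divisors are the preimages of the hyperplanes $x_i=0$.

\item[(Q3)] Divide $Z$ into pieces according to which of the $x_i$ vanish and whether the Weierstrass polynomial vanishes. Each piece $T$ is a complex manifold. At each point of $T$ there is a transversal slice $(\bC^r,S,0)$ with $S$ q.o., such that $(\bC^{d+1},Z,T)$ is locally homeomorphic to $(\bC^r,S,0)\times T$.
\end{enumerate}

The slice in (Q3) is obtained by fixing the non-zero $x_i$, and also $y$ if the Weierstrass polynomial does not vanish. In the latter case $Z$ has normal crossings. In the former the slices form a Zariski equisingular family, which is topologically trivial by \cite{V73}.
\end{subs}

\begin{subs}
Let $m_1,\dots,m_s$ be the multiplicities of $f$ along the irreducible components of $Z$. Whenever $0<\lam_i(k,l)<\infty$, put
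$$
A_i(k,l):=\frac{1+\lam_i(k,l)}{\alpha_i+\sum_{p=1}^n\min\{\lam_i(k,l),\lam_i(k,p)\}} .
$$
The {\it transversal curves} of $f$ are its restrictions to general planes through general points of the components of $\Sing Z$ of codimension two in $\bC^{d+1}$.

\begin{thm}\label{main}
Let $f$ be quasi-ordinary, not necessarily irreducible or reduced. Let $g:(\bC^{d+1},0)\to(\bC,0)$ be any analytic germ with the embedded topological type of $f$.
\begin{enumerate}
\item[(a)] The germs $f$ and $g$ have the same jumping numbers at the origin. These are the positive integer multiples of the $1/m_j$ and the jumping numbers of the transversal curves of $f$.
\item[(b)] The log canonical threshold of $g$ is
\begin{equation}\label{eq-lct}
\lct_0(g)=\min_{i,j,k,l}\left\{\frac1{m_j},\ A_i(k,l)\right\}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{cor}\label{cor-lc}
A germ of quasi-ordinary embedded topological type is log canonical if and only if it is reduced and its zero locus has normal crossings outside an analytic subset of codimension at least three in $\bC^{d+1}$.
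\end{cor}

\begin{rem}
Nothing is assumed about the regularity of the homeomorphism or its effect on orientations. If $f$ is irreducible, the finite vectors $\lam(k,l)$ are its characteristic exponents, and the numbers $A_1,A_2,A_3$ of \cite{BGG} are among the $A_i(k,l)$. For $g=f$, formula (\ref{eq-lct}) has a short direct proof. Most of the work lies in passing from $f$ to $g$.
\end{rem}
\end{subs}

\begin{subs}\label{subsNot} {\bf Notations.}
Let $S\subset(\bC^r,0)$ be any reduced hypersurface germ, with components $S_j=\{g_j=0\}$. Let $\Delta=\sum c_jS_j$ with all $c_j\in(0,1)\cap\bQ$. The ideal $\cJ(\Delta)$ is defined by the integrability of $|\varphi|^2\prod|g_j|^{-2c_j}$, and $\cJ^-(\Delta):=\cJ((1-\delta)\Delta)$ for $0<\delta\ll1$. On a log resolution of $S$ with relative canonical divisor $\sum k_FF$, the ideal $\cJ^-(\Delta)$ is given by
\begin{equation}\label{eq-ineq}
\ord_F\varphi+k_F+1\ \ge\ \sum_jc_j\,\ord_Fg_j
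\end{equation}
for all components $F$ of the total transform of $S$. The strict inequalities give $\cJ(\Delta)$.

\begin{df}
The {\it jumping locus} of $\Delta$ is the support of $\cJ^-(\Delta)/\cJ(\Delta)$. It is contained in $\Sing S$. We say that $\Delta$ has an {\it isolated jump} if the class of some $\varphi\in\cJ^-(\Delta)_0$ in this quotient has support exactly $\{0\}$.
\end{df}

Let $B$ be a small closed ball, $K=S\cap\pa B$ the link, and $M=\pa B\setminus K$. Cohomology has complex coefficients unless otherwise indicated. For a finite covering $\tM\to M$ put
$$
I^k(\tM):={\rm Im}\big(H^k_c(\tM)\to H^k(\tM)\big).
$$
By Poincar\'e duality, $I^{r-1}(\tM)$ and $I^r(\tM)$ are dual to each other.

Let $m$ be the least common denominator of the $c_j$, and $G=\prod g_j^{mc_j}$. The {\it covering associated to $\Delta$} is the cyclic covering $\tM$ given by $w^m=G$. Let $\theta$ be the class of $d\arg w/2\pi$. For $r=3$ we get a Hermitian form on $I^2(\tM)$,
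$$
Q(a,b):=\int_{\tM}\theta\cup a\cup\bar b ,
$$
computed with any compactly supported lifts of $a$ and $b$.

Let $Y$ be a projective resolution of $\{w^m=G\}$ over a thin Milnor tube $B\cap\{|G|\le\delta^m\}$, which is an isomorphism where $G\neq0$. We choose it so that ${\rm div}(w)=\sum N_iE_i$ has simple normal crossing support $E$, and so that the fiber $Y_0$ over the origin is a union of components $E_i$, called {\it inner}. Let $Y^\pa$ be the part of $Y$ over $\pa B$.

We use the usual consequences of the conic structure and the Milnor-L\^e fibration. The inclusions $Y_0\subset Y$, $E\cap Y^\pa\subset Y^\pa$ and $E_i\cap Y_0\subset E_i$ are homotopy equivalences. If $E_i$ is not inner, then $E_i\cap Y^\pa$ is connected. The oriented manifold $\tM$, with the class $\theta$, is identified with $\{|w|=\delta\}\setminus Y^\pa$, and
\begin{equation}\label{eq-ker}
I^k(\tM)=\ker\big(H^k(Y\setminus E)\to H^k(Y^\pa\setminus E)\big).
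\end{equation}
\end{subs}

\begin{subs}
The two results of this section hold for arbitrary germs $S$, with $\tM$ the covering associated to $\Delta$. The first one follows the classical idea of studying multiplier ideals through forms on cyclic coverings, see \cite{Lib}. It is close in spirit to Budur's relation between inner jumping numbers and the spectrum \cite{B-HS}, and to Steenbrink's computation of the signature of a Milnor fiber \cite{St}.

\begin{prop}\label{propJump}
Suppose that $\Delta$ has an isolated jump.
\begin{enumerate}
\item[(i)] We have $H^r(\tM)\ne0$, and a faithful character of the deck group occurs in $I^{r-1}(\tM)$.
\item[(ii)] If $r=3$, there is a non-zero $a\in I^2(\tM)$ with $Q(a,a)\ge0$ and $Q(a,\bar a)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\varphi$ give the jump, and let $\omega$ be the pull-back to $Y$ of $\varphi\,dz_1\wedge\dots\wedge dz_r/w$. This form is locally square integrable, hence holomorphic, on $Y\setminus Y_0$. It is not square integrable near $Y_0$, but it becomes so after multiplication by any positive power of $|w|$. So $\omega$ has simple poles along a non-empty union of inner components, and no other poles.

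Every cycle of $Y^\pa$ is homologous in $Y^\pa$ to a cycle lying in $E$, and a holomorphic $r$-form restricts to zero on $E$. By (\ref{eq-ker}) we get $[\omega]\in I^r(\tM)$.

Choose a component $\Gamma$ of an intersection of $q\geq1$ polar components on which the iterated residue $\eta$ of $\omega$ is non-zero, with $q$ maximal. Then $\Gamma$ is smooth and projective. By maximality, $\eta$ is a holomorphic form of top degree on $\Gamma$. Let $\Gamma^\circ$ be the complement in $\Gamma$ of the remaining components of $E$. Since $\bar\eta$ restricts to zero on $\Gamma\setminus\Gamma^\circ$, it defines a class in $H^{r-q}_c(\Gamma^\circ)$. Let $\gamma$ be a Poincar\'e dual cycle in $\Gamma^\circ$, and let $\tau$ be the Leray tube over $\gamma$, with fiber $(S^1)^q$, taken inside $\{|w|=\delta\}$. Then
$$
\int_\tau\omega=\pm(2\pi i)^q\int_\Gamma\eta\wedge\bar\eta\ne0 .
$$
Thus $[\omega]\ne0$. The deck group acts on $\omega$ by a faithful character, so (i) follows by duality.

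Let $r=3$, and let $a\in I^2(\tM)$ be the Poincar\'e dual of $\tau$. It is non-zero, because it pairs non-trivially with $[\omega]$. If $q=1$, then $a$ is, up to sign, the pull-back of the compactly supported class of $\bar\eta$ to a circle bundle over $\Gamma^\circ$, and $\theta$ is positive on the fibers. Hence $Q(a,a)$ is a positive multiple of $\int_\Gamma\eta\wedge\bar\eta>0$, and $Q(a,\bar a)$ is a multiple of $\int_\Gamma\bar\eta\wedge\bar\eta=0$. If $q\ge2$, we can move $\tau$ off itself inside $\{|w|=\delta\}$ by varying the $q$ radii. Then both numbers are zero.
\end{proof}

\begin{prop}\label{propIndex}
Let $r=3$. If a non-zero $a\in I^2(\tM)$ is the restriction of the class of a divisor $D$ on $Y$ with complex coefficients, then $Q(a,a)<0$.
\end{prop}

\begin{proof}
The kernel of $H^2(Y^\pa)\to H^2(Y^\pa\setminus E)$ is spanned by the classes of the $E_i\cap Y^\pa$. By (\ref{eq-ker}), after adding to $D$ a combination of non-inner components we may assume that $[D]$ vanishes on $Y^\pa$.

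Let $H$ be a relatively very ample divisor. The matrix $(E_i\cdot E_j\cdot H)$, indexed by the inner components, is negative definite, since it is the intersection matrix of exceptional curves on a general member of $|H|$. After adding inner components to $D$ we may thus also assume that $D\cdot H\cdot E_i=0$ for all inner $E_i$.

Represent $[D]$ by a closed form $\xi$ vanishing near $Y^\pa$. Then $Q(a,a)=\int_{\{w=t\}}\xi\wedge\bar\xi$ for $0<t\le\delta$. Letting $t\to0$ gives
$$
Q(a,a)=\sum_iN_i\int_{E_i}\xi\wedge\bar\xi .
$$
If $E_i$ is not inner, then $\xi|_{E_i}$ defines a class in $H^2(E_i,\pa E_i)=H_2(E_i\cap Y_0)$. This space is spanned by the curves in a fiber of the non-constant proper map $E_i\to B$. Its intersection form is negative semi-definite, so the corresponding term is $\le0$. If $E_i$ is inner, the term is $\le0$ by the Hodge index theorem, with equality only if $D|_{E_i}$ is numerically trivial.

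Suppose that $Q(a,a)=0$. Then $D$ is a complex linear combination of integral divisors which are numerically trivial on the projective variety $Y_0$. Such divisors have zero class in $H^2(Y_0)=H^2(Y)$, see \cite[1.4.38]{Laz}. This contradicts $a\ne0$.
\end{proof}
\end{subs}

\begin{subs}
We turn to the link of a q.o. germ $S\subset(\bC^r,0)$ with $r\ge3$. Take adapted coordinates $(x_1,\dots,x_{r-1},y)$, and let $P$ be the plane $x_2=\dots=x_{r-1}=0$. The set $P\cap M$ is connected or empty.

\begin{prop}\label{propQO}
Let $\tM\to M$ be any finite covering, and let $\tP$ be the preimage of $P\cap M$. If $r\ge4$, then $I^{r-1}(\tM)=0$. If $r=3$, then $I^2(\tM)$ is contained in the image of the Gysin map $H^0(\tP)\to H^2(\tM)$.
\end{prop}

\begin{proof}
The real codimension of $\tP$ is $2r-4$. So the kernel of $H^{r-1}(\tM)\to H^{r-1}(\tM\setminus\tP)$ is the image of $H^{3-r}(\tP)$. It therefore suffices to show that every cycle in $\tM\setminus\tP$ can be moved outside any given compact subset of $\tM$.

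By the conic structure and homotopy lifting, this reduces to the following claim. Let $L\subset B\setminus(S\cup P)$ be compact and close to the origin. Let $L_0$ be its projection to $\{x_1=y=0\}$, which is a compact subset of $S\setminus\{0\}$. Then $L$ can be deformed inside $B\setminus S$ into any neighborhood of $L_0$.

We use an interpolation formula of Whitney type. Keep $x_2,\dots,x_{r-1}$ fixed and solve
$$
\dot x_1=-x_1,\qquad \dot y=-\sum_l\rho_l\,x_1\frac{\pa\zeta_l}{\pa x_1},\qquad\mbox{where }\ \rho_l=\frac{|y-\zeta_l|^{-1}}{\sum_p|y-\zeta_p|^{-1}} .
$$
The right-hand side is symmetric in the roots. Outside $S$ it is single-valued, continuous, and locally Lipschitz in $y$, so the solutions depend continuously on the initial point. As $\zeta_l-\zeta_k$ is zero or a monomial times a unit, there is a constant $C$ with $|x_1\pa_{x_1}(\zeta_l-\zeta_k)|\le C|\zeta_l-\zeta_k|$. Hence
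$$
\Big|\frac d{dt}(y-\zeta_k)\Big|\le C\sum_l\rho_l\big(|y-\zeta_l|+|y-\zeta_k|\big)\le C(n+1)|y-\zeta_k| ,
$$
and no solution reaches $S$ in finite time. By (Q1), $|\dot y|$ is bounded by a constant times a positive power of $|x_1|$. So the solutions starting in $L$ remain close to the origin for all $t\ge0$.

Given $\delta'>0$, follow the flow until $|x_1|$ and all the $|\zeta_k|$ are smaller than $\delta'$. Then retract $y$ radially onto the disc $|y|\le\delta'$. This last step meets no root, and the claim follows.
\end{proof}
\end{subs}

\begin{subs}\label{subsStable}
A homeomorphism need not preserve transversal slices. We record here what it does preserve, starting from the following known result.

\begin{thm}[\cite{AC,Le}]\label{thmAC}
A reduced hypersurface germ with the embedded topological type of a smooth germ is smooth.
\end{thm}

Thus ambient homeomorphisms of hypersurfaces preserve singular loci, and consequently match irreducible components.

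\begin{df}
A {\it stable equivalence} between reduced hypersurface germs $S,S'\subset(\bC^r,0)$ is a germ of homeomorphism $h$ of $(\bC^r\times\bC^k,0)$, for some $k\geq0$, which preserves $0\times\bC^k$ and takes $S\times\bC^k$ onto $S'\times\bC^k$.
\end{df}

Objects attached to $S'$ are marked with a prime. Write $h(z,0)=(u_0(z),u_1(z))$, and define $v_0$ in the same way from $h^{-1}$. Projecting $h^{-1}(u_0(z),tu_1(z))$ to $\bC^r$, for $0\le t\le1$, gives a homotopy from $v_0u_0$ to the identity. The same holds for $u_0v_0$. Using the conic structures we obtain a homotopy equivalence
$$
u:\pa B\to\pa B' .
$$
The map $u$, its homotopy inverse, and the homotopies all respect the partitions into $M$, $K_{\rm sing}:=K\cap\Sing S$ and $K_{\rm reg}:=K\setminus K_{\rm sing}$. In particular $u:M\to M'$ is a proper homotopy equivalence, and it identifies the spaces $I^k$ of corresponding coverings. If $r=3$, it also lifts to a homotopy equivalence between the links of the normalizations, whose points are the local connected components of $K_{\rm reg}$ at points of $K$.

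Let $A$ be $\bC^r$, a component $S_j$, or, if $r=3$, an irreducible curve in $\Sing S$. Let $\sigma(A)=\pm1$ be the product of the signs by which $h$ acts on the complex orientations of $A\times\bC^k$ and of $0\times\bC^k$. This is the degree of $u$ on the link of $A$. Put $\sigma:=\sigma(\bC^r)$. In homology, $u$ takes the meridian of $S_j$ to $\eps_j$ times the meridian of $S_j'$, where $\eps_j:=\sigma\cdot\sigma(S_j)$.

\begin{lem}\label{lemCurves}
{\rm(i)} Stably equivalent singular plane curves are equisingular, compatibly with the matching of their branches. If the $\eps_j$ are all equal, then $\sigma=1$.

{\rm(ii)} If $r=3$ and all $\eps_j=1$, then $\sigma(A)=\sigma$ for every $A$ as above.
\end{lem}

\begin{proof}
(i) Corresponding branches have homotopy equivalent knot complements. So they have the same Alexander polynomial, and hence the same Puiseux pairs. Intersection numbers of branches are linking numbers, so
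$$
S_i'\cdot S_j'=\sigma\eps_i\eps_j\,(S_i\cdot S_j).
$$
Since they are positive, this proves equisingularity, and also the last assertion if there are several branches. If there is one branch, we use the signature of its knot. It is given by cup products on the infinite cyclic covering \cite{Mil}, so $u$ multiplies it by $\sigma$. The signatures of non-trivial algebraic knots are non-zero and all have the same sign \cite{Rud}. Hence $\sigma=1$.

(ii) This is clear for the $S_j$. Let $\Sigma$ be an irreducible curve in $\Sing S$. At a general point of $\Sigma\times\bC^k$, the map $h$ gives a stable equivalence of transversal curves, with ambient sign $\sigma\cdot\sigma(\Sigma)$. Now apply (i).
\end{proof}
\end{subs}

\begin{subs}
This section treats surfaces. Propositions \ref{propIndex} and \ref{propQO} show that $Q$ is negative definite for a q.o. surface. The difficulty is that an equivalence with $\sigma=-1$ changes the sign of $Q$. The next lemma is an obstruction to such equivalences. It uses the canonical framing of the Milnor fiber of a plane curve, which is studied in \cite{PS}.

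\begin{lem}\label{lemMirror}
Let $S=\{f=0\}$, where $f\in\bC\{x_1,x_2\}[y]$ is an irreducible q.o. polynomial in adapted coordinates. Suppose that $\Sing S$ is the line $\Sigma=\{x_1=y=0\}$, and write $f(x_1,0,y)=f_0^e$ with $f_0$ irreducible. If there is a stable equivalence from $S$ to some $S'$ with $\eps_1=1$ and $\sigma=-1$, then $e$ divides $2$.
\end{lem}

\begin{proof}
By (Q2), the link of the normalization of $S$ has finite fundamental group, the preimage of $K_{\rm sing}$ in it is one circle, and $\pi_1(K_{\rm reg})=\bZ$. These properties pass to $S'$. We first make a construction which uses only them, and so applies to both germs.

By Mumford's theorem \cite{Mum}, the universal covering of the punctured normalization is a punctured smooth germ. This gives a finite map $\nu:(\bC^2,0)\to S$, unramified over $S\setminus\Sigma$. The complement of the curve $\nu^{-1}(\Sigma)$ has fundamental group $\bZ$, so this curve is smooth. Choose coordinates $(s,t)$ in which it is $s=0$.

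Let $\ell$ be a general linear form and $\rho\gg\rho'\gg\rho''>0$ small numbers. Near the circle $\Sigma\cap\{|\ell|=\rho\}$, take a root $z$ of $\ell$ which restricts to a coordinate on the normalization of $\Sigma$. Let $V$ be the set of points with $|\ell|=\rho$ and $|f|=\rho''$ which are at distance at most $\rho'$ from the point of $\Sigma$ with the same value of $z$. Then
$$
(\arg f,\arg z):V\to S^1\times S^1
$$
is a bundle whose fibers are Milnor fibers of the transversal curve. Its boundary is $\pa V\cong\bT\times S^1$, where $\bT\subset S\setminus\Sigma$ is a torus around $\Sigma$ and the second factor is $\arg f$. The branches of the transversal curve are permuted transitively along $\Sigma$. The Wang sequence of $\arg z$ therefore shows that $H^1(V,\bZ)$ is generated by the winding classes $[f]$ and $[z]$.

Let $\mu\in H_1(\bT,\bZ)$ be the image of the boundary of a disc $\{s=s_0,\ |t|\le t_0\}$, with $0<|s_0|\ll t_0$. It generates the kernel of $H_1(\bT,\bZ)\to H_1(S\setminus\Sigma,\bZ)$, since $\nu$ is a covering over $S\setminus\Sigma$. We view $\mu$ in $\bT\times\{1\}\subset\pa V$. Thus $[f](\mu)=0$ and $[z](\mu)>0$.

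Let $\Omega$ be the standard holomorphic volume form of $\bC^3$. The form $\beta=\Omega/(df\wedge d\log z)$ vanishes nowhere on the fibers of $V$, so it trivializes the vertical tangent bundle. Let $v$ be a vector field on $\pa V$ positively tangent to the boundaries of the fibers. The map $\beta(v):\pa V\to\bC^*$ defines a class $\kappa\in H^1(\pa V,\bZ)$. The coboundary of $\kappa$ in $H^2(V,\pa V,\bZ)$ is the Euler class of the vertical tangent bundle relative to $v$. We claim that
\begin{equation}\label{eq-kappa}
\kappa(\mu)=1 .
\end{equation}
We may compute on $\bT$. Write $\nu^*(\Omega/df)=b\,ds\wedge dt$, where $b$ has no zeros or poles for $s\neq0$. Evaluating this form on $(v,t\pa_t)$ gives
$$
b\,t\,ds(v)=\pm\,\beta(v)\cdot d\log z(t\pa_t).
$$
The last factor is close to a positive constant. Also, $ds(v)$ is homotopic to $is$ as a map to $\bC^*$, because $v$ is tangent to small circles around $s=0$. So $\beta(v)$ and $bst$ have the same winding number along $\mu$. Since $bs$ does not vanish on the disc bounded by $\mu$, this proves (\ref{eq-kappa}).

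We now compare the two germs. Let $O$ run through the neighborhoods of $K_{\rm sing}$ in $\pa B$, and $O_1$ through those of $K_{\rm reg}$ in $\pa B\setminus K_{\rm sing}$. For the cofinal system of regular neighborhoods, the pairs $(O\setminus K,\,(O\cap O_1)\setminus K)$ are compatibly homotopy equivalent to $(V,\pa V)$. So $u$ induces a homotopy equivalence $(V,\pa V)\to(V',\pa V')$, compatible with the natural maps $V\to M$, $V\to K_{\rm sing}$ and $\pa V\to K_{\rm reg}$. By Lemma \ref{lemCurves} we have
$$
u^*[f']=[f],\qquad u^*[z']=-[z],\qquad\mbox{and hence}\qquad u_*\mu=-\mu' .
$$
It follows that $u$ is homotopic to a fiber homotopy equivalence of pairs, over a reflection of $S^1\times S^1$. This preserves the orientation of the fibers, since it acts on their boundary circles by $\sigma(S)\sigma(\Sigma)=1$.

For a compact connected oriented surface $F$ with non-empty boundary, ${\rm Diff}(F)$ is weakly equivalent to the space of self-homotopy equivalences of $(F,\pa F)$, by the Dehn-Nielsen-Baer theorem and \cite{ES}. So $u$ is homotopic to an isomorphism of oriented surface bundles, and it preserves the relative Euler class. Therefore $\kappa-u^*\kappa'$ extends to $V$, and it is an integral combination of $[f]$ and $[z]$. Evaluating on $\mu$ and using (\ref{eq-kappa}) for both germs, we find that $[z](\mu)$ divides $2$.

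Finally, on $S$ the class $\mu$ is a meridian of the curve $\{x_2=f_0=0\}$, by (Q2). The function $x_2$ is a coordinate on $\Sigma$, and its restriction to $S$ vanishes to order $e$ along that curve. Hence $[z](\mu)=e$.
\end{proof}

\begin{prop}\label{propSurf}
If $S'\subset(\bC^3,0)$ is stably equivalent to a q.o. surface $S$, then no divisor $\Delta'=\sum c_jS_j'$ with $c_j\in(0,1)\cap\bQ$ has an isolated jump.
\end{prop}

\begin{proof}
Suppose that $\varphi$ gives an isolated jump. Take adapted coordinates for $S$, so that $P=\{x_2=0\}$.

{\it Step 1: the meridians.} Pull back by $u$ the covering associated to $\Delta'$. In the resulting covering of $M$, the meridian of $S_j$ acts by $\exp(2\pi i\eps_jc_j)$. By Propositions \ref{propJump} and \ref{propQO}, a faithful character occurs in $H^0(\tP)$. Hence $P\not\subset S$, and the covering is trivial over $P\cap M$. Let $C$ be an irreducible curve in $P$ on which the Weierstrass polynomial of $S$ vanishes. Let $e_j\geq0$ be the intersection multiplicity of $S_j$ and $P$ along $C$. Triviality over a small loop in $P$ around $C$ gives
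\begin{equation}\label{eq-int}
\sum_j\eps_je_jc_j\in\bZ .
\end{equation}

Now keep $\varphi$ fixed and let the coefficients vary. The inequalities (\ref{eq-ineq}) for $S'$ define a polyhedron with non-empty interior. The given point $(c_j)$ lies on its boundary, and only divisors $F$ over the origin give equality there. So it lies on a facet with equation $\sum c_j\,\ord_Fg_j'={\rm const}$, where all $\ord_Fg_j'>0$. Every nearby rational point of this facet again has an isolated jump, and so satisfies (\ref{eq-int}). The non-zero linear form in (\ref{eq-int}) is thus constant on the facet, and $(\eps_je_j)_j$ is proportional to $(\ord_Fg'_j)_j$.

We conclude that every $S_j$ contains $C$, and that the $\eps_j$ are all equal. In particular $\{x_1=0\}$ is not a component of $S$. So $S$ is defined by a square-free Weierstrass polynomial $f$, and every $S_j$ also contains $\Sigma=\{x_1=y=0\}$. Replacing $S'$ by its complex conjugate if necessary, we may assume that all $\eps_j=1$.

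{\it Step 2: the orientation.} The pulled back covering is now the one associated to $\sum c_jS_j$, and $u^*\theta'=\theta$. So $u$ identifies $Q'$ with $\sigma Q$. The form $Q$ is negative definite by Propositions \ref{propIndex} and \ref{propQO}. Proposition \ref{propJump} (ii) forces $\sigma=-1$.

The curves $\Sigma$ and $C$ cannot both lie in $\Sing S$. Otherwise they would give two circles in the link of the normalization of $S_1$, taken by $u$ to two such circles for $S_1'$. Both links are rational homology spheres, by (Q2). On either side the linking number of the circles is positive, being a local intersection number of curves \cite{Mum}. But $u$ multiplies it by $\sigma(S_1)\sigma(\Sigma)\sigma(C)$, which is $-1$ by Lemma \ref{lemCurves}.

Since every component contains $\Sigma$ and $C$, it follows that $S$ is irreducible. By (Q2), $S\cap P=C$. Thus $f(x_1,0,y)=f_0^e$ with $f_0$ irreducible, and $\Sing S\subset\Sigma\cup C$. By (\ref{eq-int}) we have $ec_1\in\bZ$, so $n\ge e\ge2$.

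{\it Step 3: the remaining surfaces.} The roots of $f$ are conjugate, so by (Q1) each of them is $x^\lam$ times a unit. Hence $f(x,0)$ is $x^{n\lam}$ times a unit.

Suppose that $n\lam_1=1$. Then this monomial is $x_1$ or $x_1x_2$, and $S$ is smooth outside the origin. So $S'$ is smooth outside the origin, and its link has finite fundamental group. It is therefore smooth or a rational double point. Then $(\bC^3,S')$ is log canonical and $\cJ(\Delta')$ is trivial, a contradiction.

So $n\lam_1\ge2$. Then $f\in(x_1,y)^2$, and Step 2 gives $\Sing S=\Sigma$. By Lemma \ref{lemMirror} we get $e=2$, and hence $c_1=1/2$. The covering has degree two, and the classes of the two components of $\tP$ add up to zero because $H^2(\pa B)=0$. By Proposition \ref{propQO}, the space $I^2(\tM')\cong I^2(\tM)$ has dimension at most one. For the class $a$ of Proposition \ref{propJump} (ii), $\bar a$ is then a non-zero multiple of $a$. As $Q'$ is definite, $Q'(a,\bar a)\ne0$, a contradiction.
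\end{proof}
\end{subs}

\begin{subs} We can now establish the theorem and its corollary.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
(a) Let $h$ be a homeomorphism taking $Z$ to $Z'=\{g=0\}$, and let $c>0$ be rational. If some $cm_j$ is an integer, then $c$ is a jumping number of both germs, as one sees at general points of the corresponding component. Otherwise let $\Delta'$ be the fractional part of $c\cdot{\rm div}(g)$. By the periodicity of multiplier ideals, $c$ is a jumping number of $g$ if and only if the origin lies in the jumping locus of $\Delta'$.

Multiplier ideals commute with restriction to a general fiber of a submersion \cite[9.5.35]{Laz}. By generic flatness, so does $\cJ^-(\Delta')/\cJ(\Delta')$. In the analytic setting, ``general'' means outside a set of measure zero.

We claim that every component $W$ of the jumping locus has codimension two. Suppose that its codimension is $r\ge3$. The pieces in (Q3) are locally closed and finite in number. So there are a piece $T$ and a non-empty open subset $W_0\subset W$ with $h^{-1}(W_0)\subset T$. We may assume that $W_0$ is open in a stratum of a Whitney stratification of $Z'$, and that it meets no other component of the jumping locus. Let $(\bC^r,S',0)$ be a general transversal slice at a general point of $W_0$. Then $(\bC^{d+1},Z',W_0)$ is locally homeomorphic to $(\bC^r,S',0)\times W_0$, and the restriction of $\Delta'$ to the slice has an isolated jump.

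By Proposition \ref{propJump} (i), a covering of the local complement of $Z'$ at this point has non-zero cohomology in degree $r$. By (Q3), the local complement of $Z$ at a point of $T$ has the homotopy type of a Stein manifold of dimension ${\rm codim}\,T$. Hence ${\rm codim}\,T\ge r$. By invariance of domain, ${\rm codim}\,T=r$ and $h^{-1}(W_0)$ is open in $T$. Thus $S'$ is stably equivalent to a q.o. germ. For $r\ge4$ this contradicts Propositions \ref{propJump} (i) and \ref{propQO}. For $r=3$ it contradicts Proposition \ref{propSurf}. The claim is proved.

Consequently $c$ is a jumping number of $g$ if and only if it is a jumping number of a transversal curve of $g$. By Theorem \ref{thmAC} and invariance of domain, $h$ matches dense open subsets of the codimension two parts of $\Sing Z$ and $\Sing Z'$. By Lemma \ref{lemCurves} (i), the corresponding transversal curves are equisingular, with the same multiplicities on their branches. The jumping numbers of a plane curve depend only on the numerical data of its minimal log resolution \cite{Tuck}. So the jumping numbers of $g$ are those listed in (a). This applies in particular to $g=f$.

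(b) By (a) we may take $g=f$. We group the roots by their distance to a nearest one, as in \cite{PSS}. Fix measurable determinations of the roots, and put
$$
\phi_k(x,y):=|x^\alpha|\prod_{p=1}^n\max\{|y|,|x^{\lam(k,p)}|\},\qquad x^\infty:=0 .
$$
Up to constant factors, $|f|\le\phi_k(x,y-\zeta_k)$ everywhere, and the opposite inequality holds wherever $\zeta_k$ is a root nearest to $y$. So $|f|^{-2c}$ is integrable near the origin if and only if all the $\phi_k^{-2c}$ are. In the variables $v_i=-\log|x_i|$ and $t=-\log|y|$, the integrability of $\phi_k^{-2c}$ means that
$$
v_1+\dots+v_d+t-c\Big(\alpha\cdot v+\sum_p\min\{t,\lam(k,p)\cdot v\}\Big)>0
$$
on $\bR^{d+1}_{\ge0}\setminus\{0\}$. By (Q1), the hyperplanes $t=\lam(k,l)\cdot v$ cut this orthant into cones generated by vectors of the form $(0,1)$, $({\bf e}_i,0)$ and $({\bf e}_i,\lam_i(k,l))$, where ${\bf e}_i$ is the standard basis. The function above is linear on each cone. Its positivity at the first two kinds of vectors, for all $k$, says that $cm_j<1$ for all $j$. At the third kind it says that $c<A_i(k,l)$. This gives (\ref{eq-lct}). \hfill$\Box$

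\medskip
\noindent{\bf Proof of Corollary \ref{cor-lc}.}
By the proof of (a), $\lct_0(g)=1$ if and only if all $m_j=1$ and all transversal curves of $g$ are log canonical. The only singular log canonical plane curve germ is the node. \hfill$\Box$
\end{subs}

\begin{subs} Two examples illustrate the scope of the theorem.

\begin{example}
Let $f=(y-x_1)(y^2-x_1^3x_2^7)$. The finite vectors $\lam(k,l)$ are $(1,0)$ and $(3/2,7/2)$, and the numbers $A_i(k,l)$ are $2/3$, $5/8$ and $9/14$. Every germ with the embedded topological type of $f$ has log canonical threshold $5/8$.
\end{example}

\begin{example}\label{exNew}
Let $Z$ and $Z'$ be the irreducible surfaces parametrized by
$$
(x_1,x_2,y)=(s^3,\ t^2,\ s^4+s^6t^3)\quad\mbox{and}\quad(s^3,\ t^2+s^5,\ s^4+s^6t^3).
$$
The surface $Z$ is q.o., with $n=6$ and characteristic exponents $(4/3,0)$ and $(2,3/2)$. On the closed set of pairs $(x_1,y)=(s^3,y)$ with $|y-s^4|\le|s|^4/2$, the parameter $s$ is a continuous function of $(x_1,y)$. Extend $s^5$ from this set to a continuous function $b$ on $\bC^2$. The homeomorphism $(x_1,x_2,y)\mapsto(x_1,x_2+b(x_1,y),y)$ takes the germ $Z$ onto $Z'$.

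Now $Z$ is singular along $t=0$, so $Z'$ is singular along the curve $(s^3,s^5,s^4)$, which lies on no smooth surface. Every component of the singular locus of a q.o. germ lies in a coordinate hyperplane. Hence $Z'$ is not q.o. in any coordinates. By Theorem \ref{main}, its log canonical threshold is $\min\{1,\,7/24,\,9/28,\,5/6\}=7/24$.
\end{example}
\end{subs}

\end{document}
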